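\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rema}{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\numberwithin{equation}{section}

\begin{document}

\title{On exact patterns of primes along an infinite set of shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\cP=\{p_1,p_2,\dots\}$ be the set of primes and let $d_n=p_{n+1}-p_n$. The primes within distance $R$ of an integer $n$ form the pattern
\begin{equation}
(\cP-n)\cap[-R,R],
\end{equation}
and it is a classical problem to decide which patterns occur infinitely often.

\begin{defi}
A finite or infinite set $S\subset\Z$ is \emph{admissible} if it misses a residue class modulo every prime. It is a \emph{limit pattern} if for every $R$ there are infinitely many positive integers $n$ with
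\begin{equation}
(\cP-n)\cap[-R,R]=S\cap[-R,R].
\end{equation}
We write $X$ for the set of limit patterns.
\end{defi}

The set $X$ is closed in the compact space $\{0,1\}^{\Z}$, and its members are admissible. Dickson's conjecture \cite{Dic} implies the converse (see \cite[Remark 1.2]{DKKL}):
\begin{equation}\label{conj}
X=\{S\subset\Z:\ S\text{ is admissible}\}.
\end{equation}
This contains the Twin Prime Conjecture. We shall prove unconditionally that \eqref{conj} holds for all subsets of a suitable infinite set. We first recall what is known.

\subsection*{A) Primes in finite tuples}

Building on the method of Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY}, Zhang \cite{Zha} proved that every sufficiently large finite admissible set has infinitely many translates containing two primes. Maynard and, independently, Tao replaced two by an arbitrary number.

\begin{theo}[\cite{May}]
Every admissible set of $K$ elements has infinitely many translates containing $\gg\log K$ primes.
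\end{theo}

The method was developed further by Polymath \cite{Pol}. It does not tell us which members of the translate are prime, or exactly how many.

\subsection*{B) Consecutive primes and isolated blocks}

Before applying the sieve, one can use congruences to make unwanted positions composite. In this way Banks, Freiberg and Turnage-Butterbaugh \cite{BFT} showed that the primes in Maynard's theorem may be taken consecutive. Banks, Freiberg and Maynard \cite{BFM} and Pintz \cite{Pin2} combined the sieve with the Erd\H{o}s--Rankin construction. Pintz obtained, for every $k_0$, bounded blocks of at least $k_0$ primes with a very long gap on either side. Hence $X$ has finite members of arbitrarily large, but unspecified, size.

It is also known that $\emptyset$ and $\{0\}$ belong to $X$ (see \cite{Sal}). Bounded intervals containing exactly $k$ primes were studied recently by Sono \cite{Son}. In that problem, further primes may lie just outside the interval.

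\subsection*{C) Infinite tuples}

Tao and Ziegler were the first to handle infinitely many shifts.

\begin{theo}[{\cite[Proposition 5.1]{TZ}}]
Every infinite admissible set contains an infinite limit pattern.
\end{theo}

They deduced that $X$ is uncountable, answering a question of Lema\'nczyk. At the end of Section~3 of their paper they also note a quantitative form. Every admissible sequence $h_1<h_2<\cdots$ has a subsequence $(h_{i_k})$, each finite part of which has infinitely many translates inside $\cP$, such that
\begin{equation}\label{TZgrowth}
i_k\leqslant\exp\bigl(k^{1+o(1)}\bigr)\quad\text{for infinitely many }k.
\end{equation}

\section{Prescribing primes and composites. Three problems}

In the results above, the sieve selects a subset of the available positions. If we impose a congruence to remove one of the selected primes, we must run the sieve again, and it may then select a different subset. Thus these results do not allow us to delete a prime from a pattern while keeping the others.

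\begin{defi}
A set $A\subset\Z$ is \emph{independent} if, for all finite sets $T\subset F\subset A$, there are infinitely many $n$ such that $n+h$ is prime for $h\in T$ and composite for $h\in F\setminus T$.
\end{defi}

Conjecture \eqref{conj} gives a positive answer to each of the following questions.

\medskip
(I) Is there, for every $k$, a limit pattern with exactly $k$ elements? In particular, are there arbitrarily isolated pairs of primes with a fixed difference?

\smallskip
(II) Is there an infinite set all of whose subsets are limit patterns?

\smallskip
(III) Is there an infinite independent set satisfying a growth bound of a shape similar to \eqref{TZgrowth}?

\medskip
To our knowledge none of these has been answered unconditionally, and (I) has not been answered for any specified $k\geqslant2$. Question (II) asks for an infinite set on which the subshift of primes is hereditary. For this subshift and the consequences of Dickson's conjecture for it, see \cite{DKKL,KLZ}.

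\section{Results}

Our first theorem answers (II).

\begin{theorem}\label{th1}
Every infinite admissible set $\cH$ contains an infinite set $A$ all of whose subsets are limit patterns. Thus, for every finite $F\subset A$ and every $R$ with $F\subset[-R,R]$, there are infinitely many $n$ such that
\begin{equation}
\cP\cap[n-R,n+R]=n+F.
\end{equation}
\end{theorem}

This yields the answer to (I).

\begin{theorem}\label{th2}
For every $k\geqslant1$ there are integers $e_1,\dots,e_k$ such that, for every $R$, infinitely many $n$ satisfy
\begin{equation}
d_{n+i}=e_i\quad(1\leqslant i\leqslant k),\qquad \min(d_n,d_{n+k+1})>R.
\end{equation}
For $k=1$, the possible values of $e_1$ form an infinite set with bounded gaps.
\end{theorem}

Theorem~\ref{th1} is a short deduction from the theorem of Tao and Ziegler and infinite Ramsey theory, and this argument gives no bound for the growth of $A$. Most of our work goes into (III).

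\begin{theorem}\label{th3}
Let $h_1,h_2,\dots$ be distinct integers forming an admissible set, and let $\omega(k)\to\infty$ arbitrarily slowly. There are indices $i_1<i_2<\cdots$ such that $\{h_{i_1},h_{i_2},\dots\}$ is independent and
\begin{equation}\label{growth}
i_k\leqslant\exp\bigl(k^{\omega(k)}\bigr)\quad\text{for infinitely many }k.
\end{equation}
\end{theorem}

So we obtain all $2^k$ patterns on the first $k$ shifts, where \eqref{TZgrowth} gives one, at the cost of replacing the exponent $1+o(1)$ by $\omega(k)$. One may take the $h_i$ to be the odd squares.

\begin{rema}
By \cite{KL}, an infinite independent set shows that the subshift of primes is not tame. This qualitative consequence can also be obtained by combining \cite[Corollary 5.2]{TZ} with the characterization of tame subshifts by countable projections in \cite{GM}.
\end{rema}

\begin{rema}
The proofs do not identify any particular tuple. Conjecture \eqref{conj} itself remains open.
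\end{rema}

\section{Proofs}

We first use the sieve to construct a random limit pattern with upper bounds for correlations of every order. Theorems~\ref{th1} and~\ref{th2} need only the first two orders. For Theorem~\ref{th3} we enlarge a finite independent set by one block at a time. The difficulty is that the same new block must work for every pattern on the old set. Lemmas~\ref{coherent} and~\ref{common} deal with this.

We begin with the sieve estimates. Fix an admissible set $\cH_0$ of size $k\geqslant2$. Let $x\to\infty$ and put
\[
W=\prod_{p\leqslant\log\log\log x}p,\qquad
Z=\frac xW\Bigl(\frac{\varphi(W)}W\log x\Bigr)^{-k}.
\]
Call a function $f$ on $[0,\infty)^{\cH_0}$ \emph{elementary of size $\sigma$} if it is a finite sum of products $\prod_h f_h(t_h)$ of smooth compactly supported functions, where each product satisfies $\sum_h\sup\operatorname{supp}f_h\leqslant\sigma$. Set
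\[
\Lambda_f(n)=\sum_{m_h\mid n+h\ (h\in\cH_0)}\ \prod_h\mu(m_h)
\int_{t_h\geqslant\log m_h/\log x\ (h\in\cH_0)}f(t)\,dt .
\]
For $T\subset\cH_0$, let $f_T$ be the function obtained by integrating $f$ over the variables indexed by $T$. The following is \cite[Theorems 3.5(i) and 3.6(i)]{Pol}, together with the Bombieri--Vinogradov theorem, extended by bilinearity.

\begin{lemma}\label{sieve}
Let $f$ be a fixed elementary function of size $1/5$. Let $b=b(x)$ satisfy $(b+h,W)=1$ for all $h\in\cH_0$. Then, summing over $x\leqslant n\leqslant2x$ with $n\equiv b\pmod W$, we have
\begin{align}
\sum_n\Lambda_f(n)^2&=\bigl(\|f\|_2^2+o(1)\bigr)Z,\label{s1}\\
\sum_{n:\ n+h\in\cP}\Lambda_f(n)^2&=\bigl(\|f_{\{h\}}\|_2^2+o(1)\bigr)Z\qquad(h\in\cH_0).\label{s2}
\end{align}
\end{lemma}

Suppose that $f$ has size $1/10$, and let $T\subset\cH_0$ have $s\geqslant1$ elements. Fix a smooth function $\psi$ supported in $[0,1/10]$ with $\int\psi=1$. Then
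\[
\widetilde f=f_T\prod_{h\in T}s\psi(st_h)
\]
is elementary of size $1/5$, and $\widetilde f_T=f_T$. If $n+T\subset\cP$, only $m_h=1$ contributes for $h\in T$, so $\Lambda_f(n)=\Lambda_{\widetilde f}(n)$. Applying \eqref{s1} to $\widetilde f$ gives
\begin{equation}\label{s3}
\sum_{n:\ n+T\subset\cP}\Lambda_f(n)^2\leqslant
\Bigl(\bigl(s\|\psi\|_2^2\bigr)^s\|f_T\|_2^2+o(1)\Bigr)Z.
\end{equation}

Now let $\cH=\{h_1,h_2,\dots\}$ be infinite and admissible. Divide it, in order of the indices, into blocks $B_1,B_2,\dots$, with
\begin{equation}
K_j=|B_j|=\lceil\exp(4^j)\rceil,\qquad
\lambda_j=2^{-j}\log K_j,\qquad q_j=\lambda_j/K_j.
\end{equation}
Then $\lambda_j\geqslant(\log K_j)^{1/2}$, and every index occurring in $B_j$ is at most $2K_j$.

The next lemma extends the construction in \cite[Section 3]{TZ} from pairs to sets of any size. Positions outside $\cH$ are removed by congruences, as in \cite{BFT,Pin2}.

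\begin{lemma}\label{measure}
There are an absolute constant $C\geqslant1$ and a Borel probability measure $\PP$ on $\{0,1\}^{\Z}$ with the following properties. A random set $S$ with law $\PP$ is almost surely a limit pattern contained in $\cH$, and for every $j$,
\begin{align}
\PP(h\in S)&\geqslant q_j/C&&(h\in B_j),\label{lower}\\
\PP(T\subset S)&\leqslant(C|T|q_j)^{|T|}&&(\emptyset\neq T\subset B_j).\label{upper}
\end{align}
\end{lemma}

\begin{proof}
Consider one block and write $K=K_j$. Let $u(t)=1/(1+t)$ on $[0,\sqrt K]$ and $u(t)=0$ elsewhere. With $a=\int u$ and $m=\int u^2$, we have
\[
\tfrac12\log K\leqslant a\leqslant\log K,\qquad
\tfrac12\leqslant m\leqslant1,\qquad \int tu(t)^2\,dt\leqslant\log K.
\]
Let $F(t)$ equal $\prod_{h\in B_j}u(t_h)$ when $\sum t_h\leqslant10K\log K$, and zero otherwise. By Markov's inequality, a sum of at most $K$ independent variables with density $u^2/m$ is at most $9K\log K$ with probability at least $1/2$. It follows that
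\[
\tfrac12m^K\leqslant\|F\|_2^2\leqslant m^K,\qquad
\|F_{\{h\}}\|_2^2\geqslant\tfrac12a^2m^{K-1},\qquad
\|F_T\|_2^2\leqslant a^{2|T|}m^{K-|T|}.
\]
Put $\kappa=2^{-j}/(200K\log K)$, $f^{(j)}(t)=F(t/\kappa)$ and $\gamma_j=\kappa a^2/m$. Then $q_j/800\leqslant\gamma_j\leqslant q_j/100$.

Fix $J$ and let $\cH_0=B_1\cup\dots\cup B_J$. The function $f=f^{(1)}\otimes\dots\otimes f^{(J)}$ is supported in $\sum t_h\leqslant1/20$. For $j\leqslant J$, $h\in B_j$ and $\emptyset\ne T\subset B_j$, it satisfies
\begin{equation}\label{ratios}
\|f_{\{h\}}\|_2^2>\tfrac13\gamma_j\|f\|_2^2,\qquad
\|f_T\|_2^2<3\gamma_j^{|T|}\|f\|_2^2.
\end{equation}
By covering its support with small cubes, we can approximate $f$ in $L^2$ by elementary functions of size $1/10$. The maps $f\mapsto f_T$ are continuous on $L^2$ of the unit cube, and \eqref{ratios} consists of finitely many strict inequalities. We may therefore assume that $f$ is elementary of size $1/10$.

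For the integers $g\in[-J,J]\setminus\cH_0$, choose distinct primes $p(g)>\max_{h\in\cH_0}|h-g|$. These divide $W$ when $x$ is large. Require
\begin{equation}\label{cover}
b\equiv-g\pmod{p(g)}.
\end{equation}
Then $p(g)\nmid b+h$ for $h\in\cH_0$. By admissibility, we can choose $b$ modulo the other prime factors of $W$ so that $(b+h,W)=1$ for all $h\in\cH_0$.

Choose $n\in[x,2x]$, $n\equiv b\pmod W$, with probability proportional to $\Lambda_f(n)^2$. Let $\PP_J$ be a weak limit point of the laws of $\cP-n$ as $x\to\infty$. Cylinder sets are clopen, so \eqref{s1}--\eqref{s3} and \eqref{ratios} show that $\PP_J$ satisfies \eqref{lower} and \eqref{upper} for $j\leqslant J$, with an absolute $C$. By \eqref{cover}, $\PP_J(g\in S)=0$ for $g\in[-J,J]\setminus\cH_0$.

Every point outside $X$ lies in a cylinder containing $\cP-n$ for only finitely many positive $n$. Hence $\PP_J(X)=1$. Since $X$ is closed, any weak limit point $\PP$ of the $\PP_J$ has all the required properties.
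\end{proof}

From \eqref{upper} with $|T|\leqslant2$ we obtain
\begin{equation}\label{second}
\EE|S\cap U|^2\leqslant5C^2(q_j|U|)^2
\qquad\text{if }U\subset B_j\text{ and }q_j|U|\geqslant1.
\end{equation}
By \eqref{lower} and Cauchy--Schwarz, $\PP(S\cap B_j\neq\emptyset)\geqslant1/(5C^4)$ for every $j$. So, with at least this probability, $S$ meets infinitely many blocks. This recovers the theorem of Tao and Ziegler quoted in Section~1.

We now use the following Ramsey theorem. It is applied much as in Farahat's proof \cite{Far} of Rosenthal's $\ell^1$ theorem.

\begin{lemma}[\cite{NW,GP}]\label{ramsey}
Let $\cH$ be countably infinite, and let $\mathcal C$ be a closed subset of the space of infinite subsets of $\cH$, with the product topology. There is an infinite $A\subset\cH$ such that either all infinite subsets of $A$ belong to $\mathcal C$, or none do.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th1}]
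Apply Lemma~\ref{ramsey} to the family of infinite limit patterns contained in $\cH$. The resulting set $A$ is infinite and admissible, so it contains an infinite limit pattern. Therefore all its infinite subsets are limit patterns. A finite $F\subset A$ is the limit of the infinite sets $F\cup\{a\in A:|a|>R\}$ as $R\to\infty$. Since $X$ is closed, $F\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
For the first assertion, take $F\subset A$ with $k+1$ elements.

For the second we follow the argument used for Polignac numbers in \cite{Pin1}. Let $\mathcal D=\{e\geqslant1:\{0,e\}\in X\}$, and suppose that there are arbitrarily long intervals of positive integers disjoint from $\mathcal D$. We can then choose $0<h_1<h_2<\cdots$ successively so that $(j+1)!\mid h_j$ and $h_j-h_i\notin\mathcal D$ for all $i<j$. Modulo a prime $p$, all terms with $j\geqslant p-1$ vanish, so at most $p-1$ classes are occupied. The sequence is thus admissible. By Theorem~\ref{th1}, some pair $\{h_i,h_j\}$ with $i<j$ is a limit pattern. As $X$ is translation invariant, $h_j-h_i\in\mathcal D$, a contradiction.
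\end{proof}

We turn to Theorem~\ref{th3}. The first task is to find many single positions that can be prime on each of several given events.

\begin{lemma}\label{coherent}
There is a Borel set $\Omega$ with $\PP(\Omega)>0$ and the following property. Let $E_1,\dots,E_N\subset\Omega$ be Borel sets of positive measure. Then there is $\delta\in(0,1)$ such that, for infinitely many $j$, at least $\delta K_j$ elements $h\in B_j$ satisfy
\begin{equation}\label{overlap}
\PP(E_v\cap\{h\in S\})\geqslant\delta q_j\qquad(1\leqslant v\leqslant N).
\end{equation}
\end{lemma}

\begin{proof}
For $h\in B_j$, put $\nu_h(E)=\PP(E\cap\{h\in S\})/q_j$. These measures lie in the weakly compact space of measures of total mass in $[1/C,C]$. By \eqref{second} and Cauchy--Schwarz, every Borel set $E$ satisfies
\begin{equation}\label{average}
\frac1{|U|}\sum_{h\in U}\nu_h(E)\leqslant3C\,\PP(E)^{1/2}
\qquad(U\subset B_j,\ q_j|U|\geqslant1).
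\end{equation}
There is a measure $\nu$ in this compact space such that every neighbourhood $O$ of $\nu$ satisfies
\begin{equation}\label{point}
\limsup_{j\to\infty}K_j^{-1}\#\{h\in B_j:\nu_h\in O\}>0.
\end{equation}
Otherwise finitely many open sets for which this upper limit is zero would cover the space, which is impossible.

Let $E$ be clopen. Apply \eqref{point} to $O=\{\nu':\nu'(E)>\nu(E)-\varepsilon\}$ and then use \eqref{average}, which is permitted because $\lambda_j\to\infty$. Letting $\varepsilon\to0$ gives $\nu(E)\leqslant3C\,\PP(E)^{1/2}$. Approximation in the measure $\PP+\nu$ extends this to Borel sets. Thus $\nu$ has a density with respect to $\PP$. Let $\Omega$ be the set on which this density is positive.

Given $E_1,\dots,E_N$, we have $\beta=\min_v\nu(E_v)>0$. Choose clopen sets $E_v'$ with $(\PP+\nu)(E_v\triangle E_v')<\varepsilon$. By \eqref{point}, the set
\[
U_j=\{h\in B_j:\ \nu_h(E'_v)>\beta-2\varepsilon\text{ for all }v\}
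\]
has at least $\delta_0K_j$ elements for some $\delta_0>0$ and infinitely many $j$. For large such $j$, \eqref{average} shows that at least half of its elements satisfy $\sum_v\nu_h(E_v\triangle E_v')\leqslant6CN\sqrt\varepsilon$. If $\varepsilon$ was chosen small enough, these elements have $\nu_h(E_v)\geqslant\beta/2$ for every $v$.
\end{proof}

The next lemma passes from common single positions to a long common tuple. Integrals and norms over a finite set $B$ and its powers refer to uniform probability measure. For an exchangeable random sequence $(x_1,\dots,x_\ell)$ in $B$, define its densities by
\[
\rho(z)=|B|^t\operatorname{Prob}\bigl((x_1,\dots,x_t)=z\bigr)
\qquad(z\in B^t,\ 0\leqslant t\leqslant\ell).
\]

\begin{lemma}\label{common}
Let $N\geqslant1$, $D\geqslant2$ and $c=1/(31N\,40^N)$, and let $\ell$ be sufficiently large in terms of $N$ and $D$. Suppose that $N$ exchangeable sequences of length $\ell$ in a finite set $B$ have densities satisfying
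\begin{equation}\label{hyp}
\rho_v(z)\leqslant(Dt)^t\quad(z\in B^t,\ 1\leqslant t\leqslant\ell),
\qquad \int_B\prod_{v=1}^N\rho_v(x)\,dx\geqslant\frac1D.
\end{equation}
Then, with $r=\lfloor\ell^c\rfloor$, some $z\in B^r$ has $\rho_v(z)>0$ for all $v$.
\end{lemma}

\begin{proof}
The first two steps concern a single sequence, and we omit $v$. When $\rho(z)>0$, write
\[
f_z(x)=\frac{\rho(z,x)}{\rho(z)},\qquad k_z(x,y)=\frac{\rho(z,x,y)}{\rho(z)}
\]
for the conditional densities of the next one and the next two terms.

\medskip
\emph{Step 1.} Let $s$ be an integer with $16D^2\leqslant s\leqslant\ell/2$. We claim that
\begin{equation}\label{tail}
\int_{f_z>s^5}f_z\leqslant\frac{s^5}{\ell}
\qquad\text{if }z\in B^t,\ t\leqslant s,\ \rho(z)\geqslant s^{-s}.
\end{equation}
Let $V=\{f_z>s^5\}$ have measure $\alpha$, and put $m=\int_Vf_z$, so that $m\geqslant s^5\alpha$. Condition on the first $t$ terms being $z$. Let $Y$ be the proportion of the remaining $n=\ell-t$ terms that lie in $V$. Its mean is $m$.

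Expand $Y^s$. At most $n^js^s/j!$ of the index tuples have exactly $j$ distinct entries. By \eqref{hyp}, the probability that $j$ specified terms lie in $V$ is at most $\alpha^j(2Ds)^{2s}s^s$. Hence
\[
m^s\leqslant\EE Y^s\leqslant(4D^2s^4)^s\sum_{j=1}^s\frac{\alpha^jn^{j-s}}{j!}
\leqslant2\bigl(4D^2s^4\max(\alpha,2/\ell)\bigr)^s.
\]
Since $s\geqslant16D^2$, this gives $m\leqslant\max(m/2,s^5/\ell)$, proving \eqref{tail}.

\medskip
\emph{Step 2.} Let $M$ be an integer, large in terms of $D$, with $M^6\leqslant\ell$. Let $z\in B^t$, where $t\leqslant M/2$ and $\rho(z)\geqslant M^{-M/2}$. We claim that there is a random function $g:B\to[0,M^5]$ with
\begin{equation}\label{mixture}
\|f_z-\EE g\|_1\leqslant M^{-1/3},\qquad
\|k_z-\EE(g\otimes g)\|_1\leqslant M^{-1/3}.
\end{equation}
We use the entropy argument for reducing correlations by conditioning (cf.\ \cite{Mon,RT}).

Condition on $z$ and call the subsequent terms $y_1,y_2,\dots$. With $H$ denoting Shannon entropy, put
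\[
a_i=\log|B|-H(y_{i+1}\mid y_1,\dots,y_i)\geqslant0.
\]
By exchangeability, $a_{i+1}-a_i$ is the mutual information of $y_{i+1}$ and $y_{i+2}$ given $y_1,\dots,y_i$. In particular, $(a_i)$ is nondecreasing. For $m=\lfloor M/4\rfloor$, the chain rule and \eqref{hyp} give
\[
ma_m\leqslant\sum_{i<2m}a_i
=\EE\log\frac{\rho(z,y_1,\dots,y_{2m})}{\rho(z)}\leqslant2M\log M.
\]
So some $i<m$ has $a_{i+1}-a_i\leqslant40(\log M)/M$. Let $w$ be the random tuple $(z,y_1,\dots,y_i)$. Then $\EE f_w=f_z$ and $\EE k_w=k_z$, while the inequalities of Pinsker and Jensen give
\[
\EE\|k_w-f_w\otimes f_w\|_1\leqslant\sqrt{80(\log M)/M}.
\]
The probability that $\rho(w)<M^{-M}$ is at most $M^{-M}/\rho(z)\leqslant M^{-M/2}$. Put $g=\min(f_w,M^5)$. By \eqref{tail} with $s=M$,
\[
\EE\|f_w-g\|_1\leqslant M^5/\ell+M^{-M/2}\leqslant2/M.
\]
Since $\|f_w\otimes f_w-g\otimes g\|_1\leqslant2\|f_w-g\|_1$, we obtain \eqref{mixture}.

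\medskip
\emph{Step 3.} Set
\[
s=30Nr,\qquad Q=s^5,\qquad M_v=Q^{N40^v}\quad(1\leqslant v\leqslant N).
\]
The choice of $c$ ensures that $M_N^6\leqslant\ell$ for large $\ell$. If all $\rho_v(z)$ are positive, define
\[
\Phi(z)=\int_B\prod_{v=1}^N\min(f_{v,z},Q)\leqslant Q^N,
\]
and otherwise put $\Phi(z)=0$. For $t=0,\dots,r$ we construct $z\in B^t$ with
\begin{equation}\label{invariant}
\rho_v(z)\geqslant Q^{-3Nt}\quad(1\leqslant v\leqslant N),\qquad
\Phi(z)\geqslant\frac1D-\frac tQ.
\end{equation}
The empty tuple satisfies this by \eqref{hyp}, since $Q\geqslant D$. Suppose that $z$ has been found and $t<r$. Then $\rho_v(z)\geqslant s^{-s/2}$ and $\Phi(z)\geqslant1/(2D)$. Put
\[
u_v(x)=\min(f_{v,z}(x),Q),\qquad
k'_v(x,y)=u_v(x)\min(f_{v,(z,x)}(y),Q),
\]
where $k'_v(x,y)=0$ if $u_v(x)=0$. Estimate \eqref{tail} applies to $z$, and also to $(z,x)$ whenever $f_{v,z}(x)\geqslant s^{-s/2}$. Consequently
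\[
\|f_{v,z}-u_v\|_1\leqslant Q/\ell,\qquad
\|k_{v,z}-k_v'\|_1\leqslant2Q/\ell+s^{-s/2}.
\]
Both bounds are at most $1/M_N$ for large $\ell$. Step 2 therefore supplies random functions $g_v:B\to[0,M_v^5]$, which we take to be independent, such that
\[
\|u_v-\EE g_v\|_1\leqslant2M_v^{-1/3},\qquad
\|k'_v-\EE(g_v\otimes g_v)\|_1\leqslant2M_v^{-1/3}.
\]

In $\iint\prod_vk'_v$, replace $k'_v$ by $\EE(g_v\otimes g_v)$ in the order $v=1,\dots,N$. Bounding the other factors by their maxima, we see that the $v$th replacement costs at most
\[
2M_v^{-1/3}Q^{2N}\prod_{i<v}M_i^{10}\leqslant2Q^{-11N}.
\]
The total error is thus at most $Q^{-10N}$. The same bound holds when we replace each $u_v$ by $\EE g_v$ in $\Phi(z)=\int\prod_vu_v$. By independence and Jensen's inequality,
\begin{align}
\iint\prod_vk_v'
&\geqslant\EE\Bigl(\int\prod_vg_v\Bigr)^2-Q^{-10N}\label{convex}\\
&\geqslant\bigl(\Phi(z)-Q^{-10N}\bigr)^2-Q^{-10N}
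\geqslant\Phi(z)^2-Q^{-2}.\nonumber
\end{align}

The left side of \eqref{convex} equals $\int G(x)\Phi(z,x)\,dx$, where $G=\prod_vu_v$ and $\int G=\Phi(z)$. The points $x$ at which some $f_{v,z}(x)<Q^{-3N}$ contribute at most $Q^{-3N}Q^{N-1}Q^N\leqslant Q^{-2}$. Hence there is an $x$ with $f_{v,z}(x)\geqslant Q^{-3N}$ for all $v$ and
\[
\Phi(z,x)\geqslant\Phi(z)-\frac{2}{Q^2\Phi(z)}\geqslant\Phi(z)-\frac1Q.
\]
The tuple $(z,x)$ satisfies \eqref{invariant} with $t+1$ in place of $t$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Take $\Omega$ from Lemma~\ref{coherent}. Call a finite set $F\subset\cH$ \emph{good} if all the events
\begin{equation}\label{events}
\Omega\cap\{S\cap F=T\}\qquad(T\subset F)
\end{equation}
have positive probability. The empty set is good. Every good set is independent, because $S\in X$ almost surely.

Let $F$ be good, put $N=2^{|F|}$, and list the events \eqref{events} as $E_1,\dots,E_N$. Take $\delta$ from Lemma~\ref{coherent}, and let $j$ be a sufficiently large index supplied by that lemma. In particular, $B_j$ comes after all the elements of $F$. We omit $j$ from the notation and write $Y=|S\cap B|$.

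Call $T\subset B$ \emph{light for $v$} if
\[
\PP(E_v\cap\{T\subset S\})<K^{-1/2}q^{|T|}.
\]
The part of $E_v$ on which $S$ contains such a set has probability at most
\[
K^{-1/2}(1+q)^K\leqslant K^{-1/2}e^{\lambda}\leqslant K^{-1/4}.
\]
Put $L=28C^2N/\delta^2$. Let $E_v^*$ be the part of $E_v$ on which $\lambda/L\leqslant Y\leqslant L\lambda$ and $S$ contains no set that is light for $v$. By \eqref{second}, for large $j$,
\[
\EE\bigl(Y\,1_{E_v\setminus E_v^*}\bigr)
\leqslant\frac{\lambda}{L}+\frac{5C^2\lambda}{L}+3C\lambda K^{-1/8}
\leqslant\frac{\delta^2\lambda}{4N}.
\]
So at most $\delta K/2$ elements $h\in B$ have $\PP((E_v\setminus E_v^*)\cap\{h\in S\})>\delta q/2$ for some $v$. In view of \eqref{overlap}, at least $\delta K/2$ elements satisfy
\begin{equation}\label{retained}
\PP(E_v^*\cap\{h\in S\})\geqslant\delta q/2\qquad(1\leqslant v\leqslant N).
\end{equation}
Summing over these elements and using $Y\leqslant L\lambda$, we also get $\PP(E_v^*)\geqslant\delta^2/(4L)$.

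Let $\ell=\lfloor\lambda/(2L)\rfloor$. For each $v$, draw $S$ conditionally on $E_v^*$, and then draw $\ell$ elements of $S\cap B$ uniformly without replacement. This gives an exchangeable sequence. Each draw has at least $\lambda/(2L)$ choices, so \eqref{upper} gives, for $z\in B^t$ and $1\leqslant t\leqslant\ell$,
\[
\rho_v(z)\leqslant K^t\,\frac{4L}{\delta^2}\,(Ctq)^t\Bigl(\frac{2L}\lambda\Bigr)^t
=\frac{4L}{\delta^2}(2CLt)^t.
\]
Moreover, $\rho_v(h)\geqslant\delta/(2L)$ for the elements in \eqref{retained}. Thus \eqref{hyp} holds with a constant $D$ independent of $j$.

By Lemma~\ref{common}, there is a set $F'\subset B$ of size $r=\lfloor\ell^c\rfloor$ which, for each $v$, is contained in some $S\in E_v^*$. In particular, no subset of $F'$ is light for any $v$. Let $T\subset F'$. Using \eqref{upper} to exclude each element of $F'\setminus T$, we find
\begin{equation}
\PP\bigl(E_v\cap\{S\cap F'=T\}\bigr)
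\geqslant q^{|T|}\bigl(K^{-1/2}-r(Cr)^rq\bigr).
\end{equation}
Here $r\leqslant(\log K)^{1/2}$ and $q\leqslant(\log K)/K$, so the right side is positive for large $j$. Therefore $F\cup F'$ is good.

Let $k=|F\cup F'|$. Since $\lambda\geqslant(\log K)^{1/2}$, we have $k\geqslant r\geqslant(\log K)^{c/3}$ for large $j$. The largest index occurring in $F\cup F'$ is thus at most
\[
2K\leqslant\exp\bigl(k^{4/c}\bigr).
\]
The constant $c$ depends only on $|F|$, whereas $k\to\infty$ with $j$. We may therefore choose $j$ so large that $\omega(k)\geqslant4/c$.

Starting from the empty set, repeat this extension indefinitely. The union is infinite and independent. Each stage adds only indices larger than those already chosen, so \eqref{growth} holds at the end of every stage.
\end{proof}

\end{document}
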